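\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Knot types whose Legendrian representatives all have trivial contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Legendrian representative of the pretzel knot $P(-4,-5,3)$, and of infinitely many other hyperbolic knots, has trivial contact homology over $\Z[t,t^{-1}]$. The proof uses a criterion which decides from any front, in polynomial time, whether the fully noncommutative Chekanov-Eliashberg algebra is acyclic.
\end{abstract}

\section{Introduction}

The contact homology of a Legendrian knot $K$ in the standard contact $S^3$ is the homology of the differential graded algebra $Ch(K)$ of Chekanov and Eliashberg \cite{Chekanov,Eliashberg}. We use the fully noncommutative version over $\Z$, generated by the Reeb chords and by $t^{\pm1}$; see \cite{EN}. The contact homology is \emph{trivial} if $1$ is a boundary. The more familiar algebras over $\Z[t,t^{-1}]$ and $\Z/2\Z$ are quotients of $Ch(K)$, so they are then acyclic as well.

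Stabilized knots have trivial contact homology, but one might hope that every knot type has some representative for which the invariant survives. This holds whenever the Kauffman bound on $tb$ is sharp \cite{Fuchs,Rutherford}, as it is for alternating knots and for most three-stranded pretzel knots (see \cite{Ng-2bridge}). Sivek \cite{Sivek} found the first $tb$-maximizing knot with trivial contact homology. Its knot type is $m(10_{132})$, and he showed that another $tb$-maximizing representative of that type has nontrivial contact homology. Ng and Rutherford \cite{NR} later proved that the existence of a finite-dimensional representation depends only on $tb$ and the knot type, and forces $tb$ to be maximal. Nontriviality of contact homology has neither property, by Sivek's examples and those of Shonkwiler and Vela-Vick \cite{SV}.

To our knowledge, no knot type was known in which all $tb$-maximizing representatives have trivial contact homology. We show that the invariant can in fact vanish on an entire knot type.

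\begin{thm*}
Let $k\ge3$, and let $r$ be odd with $k+2\le r\le 2k-1$. Then every Legendrian representative of the pretzel knot
\[
K_{k,r}=P(-k-1,\,-r,\,k)
\]
has trivial contact homology.
\end{thm*}

Our sign convention makes $P(-3,-3,2)$ the $(3,-4)$-torus knot. The $K_{k,r}$ are Montesinos knots and not torus knots, so they are hyperbolic \cite{Oertel}. Their crossing numbers are $2k+1+r$ (see \cite{LJ}), so there are infinitely many of them, and the smallest is the $12$-crossing knot $P(-4,-5,3)$.

The proof, in Section \ref{sec:pretzel}, has two ingredients. One is a generalization of normal rulings in which a strand may have several partners. We call these \emph{multirulings}, and show in Section \ref{sec:criterion} that they exist precisely when the contact homology is nontrivial. The other is a list of front diagrams covering all Legendrian representatives of $K_{k,r}$, whatever their value of $tb$.

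Both ingredients build on earlier ideas. The passage from filtered complexes to rulings goes back to \cite{Barannikov,CP,FR}, and the use of infinite-dimensional representations to \cite{SV,Sivek}. Our list of fronts relies on the description of Legendrian braids by Etnyre and V\'ertesi \cite{EV}, which was applied to twist knots and double twist knots in \cite{ENV,FV}. We combine it with Farey paths like those of \cite{HO}, and with the device of maximizing the twisting of a fiber, familiar from Seifert fibered spaces \cite{EH}.

\section{The pretzel examples}\label{sec:pretzel}

\subsection{Multirulings}

We assume that the cusps and crossings of a front have distinct $x$-coordinates, and we number the strands on each generic vertical line from top to bottom. A front is then a word, read from left to right, in crossings $\sigma_i$, left cusps $\lambda_i$ and right cusps $\rho_i$, each involving strands $i$ and $i+1$. A \emph{chord} is an unordered pair of distinct strands, written $\{i,j\}$ or $ij$. At a crossing $\sigma_i$ on $n$ strands, we order the other strands by
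\[
i+2\prec\dots\prec n\prec1\prec\dots\prec i-1.
\]

A \emph{multiruling} assigns a set of chords to each interval between consecutive singularities, so that every strand lies on at least one chord and the following conditions hold.
\begin{enumerate}
\item The two branches of a cusp are joined to each other and to nothing else. The remaining chords are the same on both sides of the cusp.
\item At a crossing $\sigma_i$, the chord $\{i,i+1\}$ is absent on both sides, and every chord on either side passes or belongs to a switch. A chord \emph{passes} if its image under the transposition $(i\ i{+}1)$ is present on the other side. A \emph{switch} is a pair of chords $\{i,x\},\{i+1,y\}$ with $y\prec x$, both present on both sides.
\end{enumerate}
The condition $y\prec x$ is the usual normality condition. Thus ungraded normal rulings are the multirulings in which each strand lies on exactly one chord.

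\begin{thm}\label{thm:criterion}
Let $K$ be a Legendrian knot and $\F$ any field. For any front of $K$, the following are equivalent: the front has a multiruling; $H_*(Ch(K)\otimes\F)\ne0$; and $H_*(Ch(K))\neq0$.
\end{thm}

The proof in Section \ref{sec:criterion} is independent of the rest of this section. Reflecting a front in a horizontal or vertical line preserves multirulings, and coorientation-preserving contactomorphisms of $S^3$ preserve Legendrian isotopy classes \cite{Eliashberg92}. Hence nontriviality is preserved by all contactomorphisms of $S^3$, and we ignore coorientations from now on.

\subsection{Rational tangles}

We use standard convex surface theory \cite{Giroux,Honda}: flexibility, Legendrian realization, edge rounding, and the uniqueness of the tight structure on a ball \cite{Eliashberg92}. On $n$ strands, put
\[
Z=\lambda_{n+1}\sigma_n\cdots\sigma_2\rho_1,\qquad S=\lambda_1\sigma_2\cdots\sigma_n\rho_{n+1}.
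\]
In $Z$ the top strand zigzags to the bottom, and $S$ is its reflection.

\begin{thm}[{\cite[Corollary 3.2]{EV}}]\label{thm:EV}
Give $D^2\times I$ the $I$-invariant contact structure with one dividing arc on $D^2$. A Legendrian tangle in it which is smoothly a braid, with ends on the dividing arcs, is Legendrian isotopic to a word in the $\sigma_i$, $S$ and $Z$.
\end{thm}

A \emph{box} is a tight ball with convex boundary and four marked points on its dividing circle. A \emph{filling} is a Legendrian tangle ending at these points, tangent near them to the transverse contact vector field. The slope of a rational filling is the slope of the curve on the four-punctured sphere which bounds a disk separating its two arcs.

The marked points cut the dividing circle into four arcs, and opposite arcs have the same slope. The two resulting slopes span an edge of the Farey graph, called the \emph{edge} of the box. The \emph{weight} of an edge $\{a/b,c/d\}$ is $b+d$, where $b,d\geq0$ and $\infty=1/0$. A curve of slope $\infty$ in minimal position meets the dividing circle $2(b+d)$ times.

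By flexibility and uniqueness, any box can be identified with either of two models in $D^2\times I$, using any dihedral identification of the marked points.
\begin{itemize}
\item In the \emph{one-sided} model all four ends are on the right. The edge consists of the slopes of the two \emph{caps} $\lambda_1\lambda_3$ and $\lambda_1\lambda_2$.
\item In the \emph{two-sided} model there are two ends on each side. We use the coordinate in which $\sigma_1^m$ has slope $m$ and $E=\rho_1\lambda_1$ has slope $\infty$. Rounding edges shows that the edge is $\{\infty,1\}$.
\end{itemize}
Rotating the marked points of the two-sided model by one step exchanges $\infty$ and $1$, and acts on slopes by $v\mapsto1+1/(1-v)$.

\begin{lem}\label{lem:2braid}
A filling of integer slope $m$ of the two-sided model which is not a stabilization is isotopic to $\sigma_1^m$ if $m\ge0$, and to a word of length $-m$ in $S,Z$ if $m<0$. There is at most one such non-stabilized filling of each of the slopes $1$, $\infty$ and $1-1/k$.
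\end{lem}

\begin{proof}
On two strands, $Z\sigma_1=\lambda_3\sigma_2\sigma_3\rho_1$ is isotopic to the zigzag $\lambda_2\rho_1$. By symmetry, any word in which $\sigma_1$ is adjacent to $S$ or $Z$ is a stabilization. The first claim now follows from Theorem \ref{thm:EV}. The second follows because rotation takes $\infty$ and $1-1/k$ to $1$ and $k+1$.
\end{proof}

\begin{lem}\label{lem:words}
In the following statements $w$ denotes a word in $\sigma_1,\sigma_2,\sigma_3,S,Z$.
\begin{enumerate}
\item[(a)] Every rational filling of the one-sided model is Legendrian isotopic to some $\lambda_1\lambda_3w$.
\item[(b)] Let $B'\subset B$ be boxes joined by four Legendrian arcs which form a spherical braid. In suitable one-sided models there is a $w$ such that each filling $T$ of $B'$ gives the filling $Tw$ of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Smoothly, a rational tangle consists of two caps followed by a braid. Join these caps to the left face by Legendrian approximations of the obvious arcs, and pull a cusp along each arc. To the right of the two cusps we then have a braid, and Theorem \ref{thm:EV} gives (a).

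For (b), join the two dividing circles by a fifth Legendrian arc which extends the spherical braid. Removing a standard neighborhood of this arc from the shell between the boxes leaves a tight $D^2\times I$ with one dividing arc at each end. Theorem \ref{thm:EV} applies again.
\end{proof}

The initial subwords of $\lambda_1\lambda_3w$ lie in nested boxes. We call the sequence of their edges the \emph{path} of the filling. It begins at an edge containing the slope of the filling and ends at the edge of the box.

The letters $S$ and $Z$ only rotate the marked points along the dividing circle, so they do not change the edge. A crossing is a positive half twist about one of the four arcs of that circle. It fixes the slope of this arc, which we call the \emph{pivot}, and moves the edge to another side of a Farey triangle. For example, appending $\sigma_1$ to the two-sided model changes $\{\infty,1\}$ to $\{\infty,0\}$, in the coordinate of the inner box. All cases are equivalent to this one under $PSL_2(\Z)$. Hence the possible moves in a triangle with vertices $\alpha<\mu<\beta\le\infty$ are
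\begin{equation}\label{eq:moves}
\{\mu,\beta\}\longrightarrow\{\alpha,\beta\}\longrightarrow\{\alpha,\mu\}\longrightarrow\{\mu,\beta\}.
\end{equation}

\subsection{Standard frames}

The Montesinos link $M(y_1,y_2,y_3)$ is the planar closure of a concatenation of rational tangles of slopes $y_1,y_2,y_3$. Its \emph{axis} is an unknot $A$ bounding three disks $D_1,D_2,D_3$. These meet the link twice each and cut $S^3$ into three balls containing the tangles. The axis has slope $\infty$ on each ball, and the three slope coordinates are well defined up to adding integers with sum zero. We have
\[
P(n_1,n_2,n_3)=M(-1/n_1,-1/n_2,-1/n_3).
\]
A \emph{frame} is a triple of disjoint boxes in $S^3$ joined by six Legendrian arcs in this pattern.

Suppose we are given a Legendrian Montesinos knot or a frame. Among the Legendrian knots isotopic to the axis in its complement, choose $A$ with $tb(A)=-Q$ maximal. Note that $Q\ge1$. Make the $D_i$ convex, radial near $A$, and standard meridian disks near the Legendrian arcs. The dividing set of $D_i$ then consists of $Q$ arcs and contains both punctures.

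If $Q\ge2$, every boundary-parallel dividing arc contains a puncture. Otherwise we could Legendrian realize a curve parallel to $A$ which avoids that arc, and obtain an axis with $tb=-Q+1$. So the $Q$ arcs are parallel, with one puncture on each outermost arc. Rounding the edges of the three balls gives boxes $B_1,B_2,B_3$. We call these, together with the six arcs joining them, a \emph{standard frame of weight $Q$}.

For an edge $\{a/b<c/d\}$ of weight $Q\geq2$, we call $p=a+c$ its \emph{numerator} and $b$ its \emph{lower denominator}. These satisfy $pb-Qa=1$. We write $p_i$ and $b_i$ for the values belonging to $B_i$.

\begin{lem}\label{lem:frame}
In this construction the following statements hold.
\begin{enumerate}
\item[(a)] The edge of each $B_i$ has weight $Q$. A box inside $B_i$ and separated from $\partial B_i$ by a spherical braid has weight at least $Q$. If its weight is $Q$, we may choose the standard frame so that this box is $B_i$.
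\item[(b)] All standard frames of weight $1$ are contactomorphic. For $Q\ge2$, a standard frame is determined up to contactomorphism by $Q$ and the $p_i$, and $p_1+p_2+p_3 \bmod Q$ depends only on $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\partial B_i$ the axis meets the dividing circle in $2Q$ points. It is in minimal position, because each outermost arc contains a puncture, so the weight is $Q$. On a smaller box of weight $Q'$, Legendrian realization gives an axis with $tb=-Q'$, and hence $Q'\ge Q$. If equality holds, we use that axis and take the two halves of the boundary sphere as two of the disks. This proves (a).

By flexibility and uniqueness on balls, the frame is determined by the dividing sets and punctures of the disks, taken relative to a standard neighborhood of $A$. For $Q=1$ there is no choice. For $Q\ge2$, the only datum on $D_i$ is the position $s_i\in\Z/Q\Z$ of its two antipodal outermost arcs. Sliding along $A$ shifts all the $s_i$ together.

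On the rounded sphere $\partial B_i$, let $m_i\in\Z/Q\Z$ be the displacement along $A$ from the outermost arcs of one hemisphere to those of the other. Then $m_i$ equals $s_{i+1}-s_i$ plus a constant independent of the positions. So the $m_i$ determine the frame, and their sum depends only on $Q$. It remains to show that
\begin{equation}\label{eq:phase}
m_i\equiv\varepsilon p_i\pmod Q,
\end{equation}
where the sign $\varepsilon$ is fixed once and for all by orientation conventions.

Adding an integer to the slopes, we may assume $a\ge0$. Lift the sphere to $\mathbb{R}^2$, with punctures at $\Z^2$. The dividing circle lifts to the lines of slopes $a/b$ and $c/d$ through lattice points, and one lift of $A$ is the line $x=1/2$. The outermost arcs through $(0,0)$ and $(1,0)$ cut off intervals of this line containing the heights $p/2Q$ and $-p/2Q$. Between these heights pass $a+1$ lines of the first slope and $c-1$ of the second. The total is $p$, which gives \eqref{eq:phase}.
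\end{proof}

We now draw the frames that we need. For a tangle $T$ with two ends on each side, let
\[
\widehat T=\lambda_1\lambda_3\sigma_2\;T\;\sigma_2\rho_3\rho_1,
\]
with $T$ placed on the top two strands. This is the Legendrian satellite of the $tb=-1$ unknot with pattern $T$, so smoothly it is the planar closure of $T\sigma_1^{-2}$. Put
\[
Y=\lambda_2\sigma_1\sigma_3\sigma_2,\qquad W=\sigma_2\sigma_1\sigma_3\sigma_2,\qquad Y^*=\sigma_2\sigma_3\sigma_1\rho_2.
\]
For fillings $T_1,T_2,T_3$ of two-sided boxes, let $G_Q(T_1,T_2,T_3)=\widehat T$, where
\[
T=\begin{cases}T_1T_3T_2,&Q=1,\\ T_3\,Y\,W^{Q-2}\,(T_1\otimes T_2)\,Y^*,&Q\ge2.\end{cases}
\]
Here $T_1\otimes T_2$ means $T_1$ placed above $T_2$.

If $T_i$ has slope $v_i$, then $G_1(T_1,T_2,T_3)$ has smooth type $M(v_1,v_2,v_3-2)$. For $Q\geq2$, note that smoothly $Y=\lambda_2W$ and $Y^*=W\rho_2$. Also $W=\Delta\sigma_1^{-1}\sigma_3^{-1}$, where $\Delta$ is the half twist on four strands, and $\lambda_2\Delta=\sigma_1\lambda_2$. Hence $G_Q(T_1,T_2,T_3)$ has smooth type
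\begin{equation}\label{eq:type}
P(v_1-Q,\;v_2-Q,\;v_3+Q-2).
\end{equation}
Substituting $v_i=\infty$ and $v_i=1$, we find that in Montesinos coordinates the three boxes have edges $\{0,\frac1{Q-1}\}$, $\{0,\frac1{Q-1}\}$ and $\{-\frac1{Q-1},0\}$. These have weight $Q$ and numerators $(1,1,-1)$.

\begin{lem}\label{lem:model}
For each $Q\ge2$ there is a standard frame of weight $Q$ with numerators $(1,1,-1)$. Any link obtained by filling such a frame, or a standard frame of weight $Q=1$, is contactomorphic to some $G_Q(T_1,T_2,T_3)$, compatibly with the axes and with the edges of the boxes.
\end{lem}

\begin{proof}
We first claim that if any one box of $G_Q$ is filled with $E$ or $\sigma_1$, then the others can be filled so that the link has a normal ruling. The front $\widehat{EE}$ has a ruling with both crossings switched, and $\widehat{\sigma_1^2}$ has a ruling with no switches. This settles $Q=1$. For $Q\ge2$, if $T_2=E$, then Legendrian Reidemeister moves retract its two cusps through the copies of $W$ and cancel $Y$ and $Y^*$. What remains is $\widehat{T_3T_1}$. The case $T_1=E$ is the same. So the triples $(E,E,E)$, $(\sigma_1,E,\sigma_1)$ and $(E,\sigma_1,\sigma_1)$ prove the claim.

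Now enlarge the boxes of $G_Q$ to a standard frame by the construction above. Lemma \ref{lem:words}(b) describes each enlargement by a word $w$. Suppose that $w$ contains a crossing. The chords of the two caps are $\{12,34\}$ and $\{14,23\}$, and $S$ and $Z$ interchange these sets by Lemma \ref{lem:SZ}. So for one of the caps, the first crossing of $w$ has its two strands joined, and no link containing that cap has a ruling. But the caps are isotopic to $E$ and $\sigma_1$ by Lemma \ref{lem:2braid}, and existence of a ruling is an isotopy invariant \cite{CP}. This contradicts the claim.

Thus $w$ is a word in $S$ and $Z$, and the enlarged boxes have the same edges as the original ones. Moreover, $Z^4$ and $S^4$ are $4$-copies of zigzags, through which a tangle with no left ends can be slid. Hence $TZ^4$ and $TS^4$ are isotopic to $T$, and every filling of the enlarged box is isotopic to some $Tw$. Lemma \ref{lem:frame}(b) completes the proof.
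\end{proof}

\begin{lem}\label{lem:constraints}
A standard frame of weight $Q\ge2$ satisfies
\[
p_1+p_2+p_3\equiv1\pmod Q,\qquad b_i+b_j\le Q\quad(i\neq j).
\]
\end{lem}

\begin{proof}
The congruence follows from Lemmas \ref{lem:frame}(b) and \ref{lem:model}.

For the inequality, let $D$ be the disk between $B_i$ and $B_j$, with parallel dividing arcs $\gamma_0,\dots,\gamma_{Q-1}$. For $1\le l\le Q-2$, let $c_l$ be a transverse arc from $\gamma_{l-1}$ across $\gamma_l$ to $\gamma_{l+1}$. A tight ball contains a bypass along an arc of its boundary if attaching that bypass would leave the dividing set connected \cite{Honda-gluing}. For $c_l$, this is decided by which end of $c_l$ one reaches first on following the dividing circle from the middle of $c_l$ to its left.

Write $m=m_i$, and number the points of the dividing circle of $\partial B_i$ on $A$ by $\Z/2Q\Z$. We can do this so that $\gamma_l$ joins $l$ to $-1-l$, while the arcs of the other hemisphere join $x$ to $2m-1-x$. If we leave $D$ at the point $l$, then we subsequently leave it at the points $l-2m\tau$ for $\tau=1,2,\dots$. Let $u\in\{1,\dots,Q-1\}$ be the inverse of $m$ modulo $Q$. We traverse $\gamma_{l-1}$ when $\tau\equiv lu$, and $\gamma_{l+1}$ when $\tau\equiv(l+1)u$. The latter comes first exactly when $(lu\bmod Q)>Q-u$, and this holds for $u-1$ values of $l$.

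By \eqref{eq:phase}, the number of $c_l$ meeting the bypass condition in $B_i$ is therefore either always $b_i-1$ or always $Q-1-b_i$. Bypasses on both sides of the same arc form an overtwisted disk. The second formula is thus ruled out by the frame of weight $3$ in Lemma \ref{lem:model}, which has $b_1=b_2=1$. For the same reason $(b_i-1)+(b_j-1)\le Q-2$.
\end{proof}

\subsection{The representatives of $K_{k,r}$}

Let $K$ be any Legendrian representative of
\[
K_{k,r}=M\Bigl(\frac1{k+1},\frac1r,-\frac1k\Bigr),
\]
and construct a standard frame for it, of weight $Q$.

\begin{prop}\label{prop:list}
Either $Q=1$, or else $2\le Q\le k+2$ and $(p_1,p_2,p_3)=(1,1,-1)$.
\end{prop}

\begin{proof}
Suppose $Q\ge2$. Consider one box, with edge $h$ and filling of slope $y$, and identify edges with closed intervals. Then $h$ is the left half $[\alpha,\mu]$ or the right half $[\mu,\beta]$ of a parent edge $[\alpha,\beta]$ of smaller weight. Here $[j,j+1]$ is the left half of $[j,\infty]$. By Lemma \ref{lem:frame}(a), the path of the filling contains no edge of weight less than $Q$, so it avoids the parent.

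If $y\notin h$, the path first reaches $h$ by a move in the triangle $\alpha\mu\beta$. By \eqref{eq:moves}, $h$ must be the right half, and the path must visit the left half. The left half cannot be reached from the parent either, so it contains $y$. This leaves four cases:
\begin{itemize}
\item $y$ is an endpoint of $h$;
\item $y$ is interior to $h$;
\item $h$ is the right half and $y=\alpha$;
\item $h$ is the right half, $\alpha<y<\mu$, and the left half has weight at least $Q$.
\end{itemize}

The bounded edges with $1/n$ in their interior are $[0,1/j]$ for $j<n$. Their halves have weights $j+2$ and $2j+1$, so the last case forces $j=1$. Put $e_1=(k+1)p_1-Q$ and $e_2=rp_2-Q$. For $i=1,2$ we obtain
\begin{equation}\label{eq:e12}
e_i\in\{-1,1,2\},\quad\text{or}\quad p_i=1\text{ and }e_i\ge0,\quad\text{or}\quad(p_i,Q)=(2,3).
\end{equation}
The bounded edges with $-1/k$ in their interior are $[-1/j,0]$ for $j<k$, so the last case does not occur for the third box. With $p'=-p_3$ and $e_3=kp'-Q$, we obtain
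\begin{equation}\label{eq:e3}
e_3\in\{1,-1,-2\},\quad\text{or}\quad p'=1\text{ and }e_3\le0.
\end{equation}

These conditions give $0<p_1,p_2,p'<Q$ and $p_1+p_2\le Q+1$. The congruence in Lemma \ref{lem:constraints} is therefore an equality, $p'=p_1+p_2-1$. If $p'=1$, then $p_1=p_2=1$ and $Q\le k+2$, as claimed. Suppose instead that $p'\ge2$. Then $Q\ge2k-1\geq5$, which excludes the last alternative in \eqref{eq:e12}.

If $p_1=1$, then $Q\le k+2$. But $p_2=p'\ge2$ gives $Q\ge2r-2>k+2$, a contradiction.

If $p_2=1$, then $Q\le r+1\le2k$, while $p_1=p'\ge2$ gives $Q\ge(k+1)p_1-2\ge2k$. So $(p_1,Q)=(2,2k)$, which is impossible because $p_1$ and $Q$ are coprime.

Finally, let $p_1,p_2\ge2$. Then $(k+1)p_1\le rp_2+3<2(k+1)p_2$, so $p_1\le2p_2-1$. Consequently
\[
e_3-e_1=k(p_2-1)-p_1\ge p_2-2\ge0,
\]
and $e_3\ge-1$. Equality would force $k=3$, $p_2=2$, $p_1=3$ and $Q=13$. Then $r=5$ and $e_2=-3$, contrary to \eqref{eq:e12}. Hence $e_3=1$, and $p_3b_3\equiv1\pmod Q$ gives $b_3=Q-k$.

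According as $e_1=1$, $2$ or $-1$, the lower endpoint of the edge of $B_1$ is $1/(k+1)$, a mediant of $1/(k+1)$ with another fraction, or a positive fraction smaller than $1/(k+1)$. (It is positive in the last case because $p_1\geq2$.) In each case $b_1\ge k+1$. Thus $b_1+b_3>Q$, contradicting Lemma \ref{lem:constraints}.
\end{proof}

\subsection{Vanishing}

Assume for contradiction that $K$ has nontrivial contact homology. By Theorem \ref{thm:criterion}, every front of every knot contactomorphic to $K$ has a multiruling. In particular none of the fillings is a stabilization. The local computations used below are in Appendix \ref{sec:local}.

\begin{prop}\label{prop:Qbig}
The weight $Q$ cannot be at least $2$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:list} and Lemma \ref{lem:model}, we may take $K=G_Q(T_1,T_2,T_3)$ with $Q\le k+2$. By \eqref{eq:type}, the slopes of the $T_i$ are
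\[
Q-k-1\le1,\qquad Q-r\le0,\qquad k+2-Q\ge0.
\]
The first two might be interchanged, which does not affect the argument. Put each $T_i$ in the form given by Lemma \ref{lem:2braid}, and choose a multiruling.

Call the pair of strands running through $T_i$ the $i$th \emph{band}, and say that a band is \emph{closed} where its two strands are joined. A chord is \emph{external} if it has exactly one end on the bottom two strands of $\widehat T$. Where bands 1 and 2 occupy strands $1,\dots,4$, the \emph{outer} strands are $1$ and $4$.

\emph{Step 1: band 3 is not closed at $Y$, at $Y^*$, or at either end of $T$.} If $Q\le k+1$, then $T_3$ is a positive power of $\sigma_1$, so the band is not closed at either end of $T_3$. By Lemma \ref{lem:ends} the bottom two strands are not joined, and so the band is not closed at the right end of $T$ either. If $Q=k+2$, then $T_1=\sigma_1$ and $T_3$ is trivial. By Lemma \ref{lem:W}, band 1 is not closed at $Y$ or $Y^*$, and the claim follows from Lemma \ref{lem:Y}(a).

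\emph{Step 2: band 2 has no external chords.} Band 1 is closed at $Y$ if and only if it is closed at $Y^*$. Indeed, $W$ preserves this property, a band is closed at both ends of $S$ or $Z$, and it is closed at neither end of $\sigma_1$. By Lemma \ref{lem:Y}(b), the outer strand of band 2 at $Y$ has an external chord if and only if the outer strand of band 2 at $Y^*$ does.

Each $W$ and each letter of $T_2$ exchanges the outer and inner strands of band 2. The number of exchanges is $(Q-2)+(r-Q)=r-2$, which is odd. So the two strands just compared are the two different strands of the band. By Lemmas \ref{lem:SZ} and \ref{lem:W}, having an external chord is constant along each of them. Hence both have external chords or neither does.

If both do, then $T_2$ is trivial by Lemma \ref{lem:SZ}(b), so $Q=r=k+2$ and $T_1=\sigma_1$. Band 1 is then not closed, contradicting Lemma \ref{lem:Y}(b). So neither does.

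\emph{Step 3.} By Step 2 and Lemma \ref{lem:Y}(b), band 1 is not closed, so $T_1$ contains no $S$ or $Z$. Hence $Q\in\{k+1,k+2\}$. One of $T_1,T_3$ is therefore a single crossing, and the other is trivial.

By Lemma \ref{lem:ends}, there are exactly two external chords at each end of $T$. They join the upper strand of the band to the upper of the bottom two strands, and the lower strand to the lower. By Lemmas \ref{lem:W} and \ref{lem:Y}(c), this description persists along bands 3 and 1 through $Y$, $W$ and $Y^*$. It therefore holds on both sides of the single crossing. There the two chords do not pass, and they do not form a switch, since they violate $y\prec x$. This is a contradiction.
\end{proof}

The case $Q=1$ needs one more lemma. Four strands have three perfect matchings,
\[
M_\infty=\{12,34\},\qquad M_1=\{14,23\},\qquad M_\times=\{13,24\}.
\]
Call a matching \emph{full} if both of its chords are present.

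\begin{lem}\label{lem:full}
Give the one-sided model the coordinate in which $\lambda_1\lambda_3\sigma_2T$ has the same slope as the two-sided tangle $T$. Let $\lambda_1\lambda_3w$ be as in Lemma \ref{lem:words}, with slope $v\in\mathbb{Q}\setminus\Z$. For any multiruling, some matching is full at the right end, and there:
\[
\begin{array}{ll}
v<0:&\text{only $M_\infty$ is full;}\\
0<v<1:&\text{$M_1$ is not full;}\\
1<v<2:&\text{only $M_1$ is full;}\\
v>2:&\text{$M_\infty$ is not full.}
\end{array}
\]
\end{lem}

\begin{proof}
Some matching is full at every stage. This is true after $\lambda_1\lambda_3$, and $S$ and $Z$ permute the chords. At a crossing, either all chords pass or there is a switch, which is itself a full matching.

At each stage the matchings $\{12,34\}$ and $\{14,23\}$ correspond to the two endpoints of the current edge; call them the side matchings. At the right end these endpoints are $\infty$ and $1$, as one sees by taking $T=E$ and $T=\sigma_1$. The matching of the pivot of a crossing is not full on either side of that crossing.

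Suppose two consecutive moves lie in the same triangle. They have different pivots, so neither side matching is full between them. A switch is a side matching, so all chords pass at the second crossing. The only full matching afterwards is then that of the vertex of the triangle which was not a pivot. A third move in the triangle would have this vertex as its pivot, so it cannot occur.

The path therefore crosses triangles without backtracking in the dual tree. In the four listed cases it enters its last triangle through $\{0,\infty\}$, $\{0,1\}$, $\{1,2\}$ and $\{2,\infty\}$ respectively. By \eqref{eq:moves}, it then reaches $\{1,\infty\}$ using the pivot sequences $(0,1)$, $(1)$, $(2,\infty)$ and $(\infty)$. The conclusions follow from the preceding two paragraphs.
\end{proof}

\begin{prop}\label{prop:Qone}
The weight $Q$ cannot be $1$.
\end{prop}

\begin{proof}
Suppose $Q=1$. The path of the third filling runs from an edge containing $-1/k$ to an edge containing $\infty$. It must leave the interval $[-1,0]$, and by \eqref{eq:moves} it does so by moving to $\{0,\infty\}$. By Lemma \ref{lem:frame}(a) we may assume that this is the edge of $B_3$. Lemma \ref{lem:model} then lets us take $K=G_1(T_1,T_2,T_3)$ with $v_3=1-1/k$. Since the sum of the Montesinos slopes is well defined,
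\[
v_1=\frac1{k+1}+j_1,\qquad v_2=\frac1r+j_2,\qquad j_1,j_2\in\Z,\quad j_1+j_2=1.
\]

The tangle $C=\lambda_2\sigma_1^{k-1}\sigma_3\rho_2$ has slope $(\frac1{k-1}+1)^{-1}=v_3$. It is not a stabilization, because switching all crossings gives a normal ruling of $\widehat C$. By Lemma \ref{lem:2braid} we may take $T_3=C$. Put the part of the front to the left of $C$ in the form of Lemma \ref{lem:words}(a), and do the same for the reflection of the part to its right. These fillings have slopes $v_1$ and $v_2$. Choose a multiruling.

Inside $C$, the upper end of an external chord stays in $\{1,2\}$ or stays in $\{3,4\}$. At the two cusps it must be on strand $1$ or $4$. So each of the chords $13,14,23,24$ is present just before $C$ if and only if it is present just after $C$. In particular, each of $M_1$ and $M_\times$ is full on both sides of $C$ or on neither.

Now apply Lemma \ref{lem:full} to both sides. If $\{j_1,j_2\}=\{0,1\}$, then $M_1$ is full on exactly one side. Otherwise one slope is negative and the other exceeds $2$. Neither $M_1$ nor $M_\times$ is then full on the first side, while one of them is full on the second. Both cases are contradictions.
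\end{proof}

Propositions \ref{prop:Qbig} and \ref{prop:Qone} prove the main theorem, subject to Theorem \ref{thm:criterion}.

\section{Multirulings and representations of $Ch(K)$}\label{sec:criterion}

We first reduce Theorem \ref{thm:criterion} to plat fronts. Suppose that strands $i,i+1$ are joined only to each other, and that another strand then crosses both by $\sigma_{i+1}\sigma_i$. A switch at the first crossing would leave $\{i,i+1\}$ present at the second, so there is none. At the second crossing the only partner of strand $i$ is $i+2$, which is first in the order $\prec$, so again there is no switch. Pulling a cusp across a strand in this way therefore preserves multirulings. Using this move and its reflection, we can bring each cusp to the top of the diagram and extend it to the far left or right.

So let $K$ be a plat on $n$ strands, with its base point at a right cusp, and put $\mathcal A=Ch(K)\otimes\F$. We recall the bordered description of $\mathcal A$; see \cite{Ng,Sivek-bordered}, and \cite{NRSSZ} for the signs, whose values will not matter.

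On each generic vertical line there are elements $a_{ij}\in\mathcal A$, for $i<j$, which count half-disks to the left of the line. They define a $\Z/2\Z$-graded differential module
\[
M=\bigoplus_i\mathcal Ae_i,\qquad de_i=\sum_{j>i}\pm a_{ij}e_j.
\]
Just after the left cusps we have $de_{2i-1}=\pm e_{2i}$ and $de_{2i}=0$. A crossing $c=\sigma_i$ has $\partial c=\pm a_{i,i+1}$, and the module to its right is the same module in the new basis
\begin{equation}\label{eq:basis}
e_i'=\pm e_{i+1},\qquad e'_{i+1}=\pm e_i\pm c\,e_{i+1}.
\end{equation}
The differential of a right cusp $\rho_i$ is $\pm a_{i,i+1}$ plus a unit, namely $\pm1$ or $\pm t^{\pm1}$.

We thus have a single acyclic complex $M$, and each vertical line filters it by the subcomplexes $F_i=\bigoplus_{j\ge i}\mathcal Ae_j$. At a cusp on strands $i,i+1$, the quotient $F_i/F_{i+2}$ is acyclic. At $\sigma_i$ only $F_{i+1}$ changes, to a subcomplex $F'_{i+1}$ with
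\begin{equation}\label{eq:split}
F_i/F_{i+2}=(F_{i+1}/F_{i+2})\oplus(F'_{i+1}/F_{i+2}).
\end{equation}

\begin{prop}\label{prop:necessary}
If $H_*(\mathcal A)\ne0$, then the front has a multiruling.
\end{prop}

\begin{proof}
For $a<b$, filter $H=H_*(F_a/F_b)$ by
\[
H^j=\begin{cases}
\operatorname{im}\bigl(H_*(F_a/F_j)\to H\bigr),& b\le j\le n,\\
\operatorname{im}\bigl(\delta:H_*(F_j/F_a)\to H\bigr),&1\le j<a,
\end{cases}
\]
where $\delta$ is the connecting map. Since $M$ is acyclic, these subspaces decrease along the order $b\prec\dots\prec n\prec1\prec\dots\prec a-1$, starting from $H$. For nonzero $w\in H$, define its \emph{value} $\pi(w)$ to be the last $j$ with $w\in H^j$.

Join strand $i$ to each value attained on $H_*(F_i/F_{i+1})$. This relation is symmetric. For $i<j$, both ``$j$ is a value on strand $i$'' and ``$i$ is a value on strand $j$'' say that $H_*(F_i/F_j)$ is not spanned by the images of $H_*(F_{i+1}/F_j)$ and $H_*(F_i/F_{j+1})$. Every strand lies on a chord, because $H_*(F_i/F_{i+1})\cong H_*(\mathcal A)\neq0$. At a cusp, acyclicity of $F_i/F_{i+2}$ shows that the two branches are joined only to each other.

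Now consider a crossing $\sigma_i$. Chords which avoid strands $i$ and $i+1$ are defined without reference to $F_{i+1}$, so they pass. By \eqref{eq:split} we can write $H=H_*(F_i/F_{i+2})=L\oplus L'$. The lower and upper crossing strands carry $L$ and $H/L$ on the left, and $L'$ and $H/L'$ on the right. The long exact sequences show that their filtrations are the subspace and quotient filtrations induced from $H$. In particular $\{i,i+1\}$ is absent. By symmetry it suffices to treat the chords on the left.

Let $y$ be a value on $L$ but not on $H/L'$. Choose $w\in L$ with $\pi(w)=y$ and $w'\in L'$ so that $x=\pi(w+w')$ is as late as possible, among all such pairs. Then $x$ is the value of $w$ in $H/L'$. So $y\prec x$, and hence $\pi(w')=y$. By maximality, $x$ is also the value of $w'$ in $H/L$. Therefore $\{i,x\},\{i+1,y\}$ is a switch.

Let $x$ be a value on $H/L$ but not on $L'$. Represent a class with this value by $w+w'$, where $w\in L$, $w'\in L'$ and $\pi(w+w')=x$. Then $y=\pi(w')\prec x$, and so $\pi(w)=y$. Since no element of $L'$ has value $x$, the class of $w+w'$ in $H/L'$ has value $x$. Again $\{i,x\},\{i+1,y\}$ is a switch.
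\end{proof}

\begin{prop}\label{prop:sufficient}
If the front has a multiruling, then $\mathcal A$ acts on a nonzero vector space with all boundaries acting as zero. In particular $H_*(\mathcal A)\ne0$.
\end{prop}

\begin{proof}
To a chord $ij$ with $i<j$, associate the two-dimensional filtered complex with $de_i=e_j$. To a vertical line, associate the sum of countably infinitely many copies of this complex, in both parities, for each of its chords.

At a crossing $\sigma_i$, a passing chord gives a two-dimensional complex with two filtrations related as in \eqref{eq:split}. A switch $\{i,x\},\{i+1,y\}$ gives a four-dimensional one. Namely, take the sum of the complexes of its two chords, graded so that $e_i$ and $e_{i+1}$ have the same parity, and let $F'_{i+1}$ be spanned by $F_{i+2}$ and $e_i+e_{i+1}$. Since $y\prec x$, we have $\pi(e_i+e_{i+1})=y$, so the second filtration also splits into the complexes of the same two chords.

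Sum countably infinitely many copies of all these pieces, in both parities. Every chord passes or belongs to a switch, and all multiplicities are infinite. The two filtered complexes so obtained are therefore isomorphic to those associated with the two sides of the crossing. Composing these isomorphisms from left to right gives a single complex $N$ with a sequence of filtrations satisfying \eqref{eq:split}.

At the left cusps, write $N=\bigoplus_i Ve_i$ with the standard differential, where $V$ has countably infinite dimension in each parity. At each successive crossing $c$, the subspace $F'_{i+1}/F_{i+2}$ is the graph of an operator on $V$. Let $c$ act by this operator, with the sign dictated by \eqref{eq:basis}, and change the splitting of $N$ accordingly. By induction the $a_{ij}$ act as the matrix entries of the differential of $N$. At a crossing $a_{i,i+1}$ acts as zero, since $\{i,i+1\}$ is absent, so $\partial c$ acts as zero. At a right cusp $a_{i,i+1}$ acts invertibly.

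Now place a base point at every right cusp. Let the corresponding invertible generators act so that the differentials of the cusps vanish, and let the cusps themselves act as zero. This is a representation of the algebra with several base points. That algebra receives a unital DGA map from $\mathcal A$ (see \cite{NR,NRSSZ}), which gives the required action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The two propositions give the equivalence over every field. If $1$ is a boundary over $\Z$, then it is one over $\F$. Conversely, if there is no multiruling, then $Ch(K)$ is acyclic over $\mathbb{Q}$ and over every $\Z/p\Z$. Since $Ch(K)$ is free abelian, its homology is then a torsion group on which every prime acts invertibly, so it is zero.
\end{proof}

Equivalence problems for general semifree DGAs are undecidable \cite{MR}, but triviality of $Ch(K)$ turns out to be easy to test.

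\begin{cor}
Whether $H_*(Ch(K)\otimes\F)$ vanishes is independent of the field $\F$, and can be decided in time polynomial in the size of a front of $K$.
\end{cor}

\begin{proof}
Begin with all chords on all intervals, except those forbidden outright at cusps and crossings. Repeatedly delete any chord which lacks a required continuation across an adjacent cusp, or which neither passes nor belongs to a switch at an adjacent crossing. No chord of any multiruling is ever deleted. The process stops after polynomially many steps, and a multiruling exists exactly when the surviving chords cover every strand.
\end{proof}

The representation in Proposition \ref{prop:sufficient} gives no control over the action of $t$. We do not know whether a multiruling also forces nonvanishing for Chekanov's original algebra over $\Z/2\Z$, in which $t=1$. This does not affect the main theorem, which holds for that algebra too. We also do not know whether some knot type with fewer than $12$ crossings has only representatives with trivial contact homology.

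\appendix

\section{Multirulings of the basic tangles}\label{sec:local}

We repeatedly use the following observation. At $\sigma_i$, a chord $\{i,x\}$ cannot belong to a switch if $x$ is first in the order $\prec$, and a chord $\{i+1,y\}$ cannot if $y$ is last. All statements below also hold after reflection in a vertical line.

\begin{lem}\label{lem:ends}
After $\lambda_1\lambda_3\sigma_2$, the chords lie in $\{12,34,13,24\}$, and $12$ is present if and only if $34$ is. If these two are absent, the chords are exactly $13$ and $24$.
\end{lem}

\begin{proof}
The chords $12$ and $34$ pass to $13$ and $24$, and together they form the only possible switch.
\end{proof}

\begin{lem}\label{lem:SZ}
(a) If $S$ or $Z$ involves all the strands, then it carries the chords by the cyclic permutation which it induces on the strands.

(b) Suppose $S$ or $Z$ involves two strands, with others possibly present. At both ends, the zigzagging strand is joined only to the other of the two. All remaining chords are carried along the strands.
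\end{lem}

\begin{proof}
We treat $Z$, and call the branch of its left cusp which has crossings the moving strand.

For (a), read from the left. The only partner of the moving strand below it is $n+2$, since acquiring a new one at a switch would require an existing partner earlier in the order. Reading from the right, its only partner above it is $1$. So any switch at $\sigma_i$ is $\{1,i\},\{i+1,n+2\}$, and chords between straight strands pass. By the cusp conditions, a straight strand is not joined to $1$ after its crossing, nor to $n+2$ before it. It is therefore joined to $1$ before the crossing if and only if there is a switch, and this holds if and only if it is joined to $n+2$ afterwards.

For (b), the incoming and outgoing parts of the zigzagging strand have no crossings, so they are joined only to their cusp partners. The moving strand has just its cusp partner on each side of the crossing. Its chord cannot pass, so the two cusp chords form a switch. No other switch is possible, and the claim follows.
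\end{proof}

In the last two lemmas the tangle lies on strands $1,\dots,4$, with strands $5$ and $6$ below it. A chord is \emph{internal} if both ends are among $1,\dots,4$, and external if exactly one is. The bands are $\{1,2\}$ and $\{3,4\}$.

\begin{lem}\label{lem:W}
A band is closed before $W$ if and only if the same band is closed after $W$. The same holds for the property that a given strand has an external chord. If one band has no external chords, then all chords pass at every crossing of $W$.
\end{lem}

\begin{proof}
Number the stages of $W=\sigma_2\sigma_1\sigma_3\sigma_2$ from $0$ to $4$. The chords $12$ and $34$ are absent at stages $1,2,3$, and $23$ is absent at stages $0,1,3,4$.

At stage $2$, the chord $24$ cannot switch at $\sigma_3$ and would pass to $23$, so it is absent. Looking back to $\sigma_1$, the same is true of $13$. At stages $1$ and $3$, the chord $14$ would have to pass to one of these or switch with $23$, so it is absent. Finally, $13$ and $24$ cannot switch at $\sigma_2$. The internal chords at the five stages thus lie in
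\[
\{12,34\},\quad\{13,24\},\quad\{23,14\},\quad\{13,24\},\quad\{12,34\}.
\]

Consecutive sets are disjoint, so no internal chord belongs to a switch. At a switch of external chords, both crossing strands have external chords on both sides. Since every crossing is between different bands, all three claims follow.
\end{proof}

\begin{lem}\label{lem:Y}
Consider the two bands leaving $Y=\lambda_2\sigma_1\sigma_3\sigma_2$.
\begin{enumerate}
\item[(a)] If the two incoming strands are joined, then both bands are closed.
\item[(b)] If they are not joined, then each band is closed if and only if the outer strand of the other band has an external chord.
\item[(c)] In case (b), suppose that one band has no external chords. Then the upper and lower strands of the other band have the same external partners as the upper and lower incoming strands, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
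Number the stages from $0$, just after the cusp, to $3$. The chord $23$ is absent at stage $2$. As in the previous proof, $24$ is absent at stage $1$, and $13$ and $24$ at stage $2$ must pass to $12$ and $34$.

If $14$ is present at stage $0$, it must therefore switch with $23$ at $\sigma_1$. Neither of these chords can switch at $\sigma_3$, so they become $13$ and $24$, and then $12$ and $34$. This proves (a).

Otherwise the internal chords at stages $0,1,2$ lie in $\{23\}$, $\{13,23\}$ and $\{13,14,24\}$. The following conditions are then successively equivalent: $34$ is present at stage $3$; $24$ is present at stage $2$; $23$ is present at stage $1$; there is a switch at $\sigma_1$; strand $1$ has an external chord from stage $1$ on. Likewise the following are equivalent: $12$ is present at stage $3$; $13$ is present at stage $2$; there is a switch at $\sigma_3$; strand $4$ has an external chord from stage $2$ on. This proves (b).

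In case (c) there is no switch at $\sigma_2$, since a switch there would leave external chords on both bands. An external chord starting on the upper incoming strand thus ends on strand $1$ or $3$. One starting on the lower incoming strand ends on strand $2$ or $4$. Every external chord at stage $3$ arises in one of these ways, and its lower end never moves.
\end{proof}

\end{document}
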